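\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hp}{H_{\rm p}}
\newcommand{\me}{m_{\rm eff}}
\newcommand{\mc}{m_{\rm c}}
\newcommand{\vp}{\hat\varphi}

\title{A Variational Proof of the Unbinding-Binding Transition
in the Pauli-Fierz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

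\begin{document}
\maketitle

\begin{abstract}
Hiroshima, Spohn and Suzuki showed that the Pauli-Fierz Hamiltonian in the dipole
approximation, with a shallow and suitably scaled potential, has no ground state
for $|\alpha|<\alpha_0$ and a unique one for $|\alpha|>\alpha_\epsilon$, where
$\alpha_\epsilon$ is arbitrarily close to $\alpha_0$. A short self-contained proof
is given, under weaker conditions on the cutoff. It needs no diagonalization of
the field, no ground states of approximating Hamiltonians, no pull-through formula
and no functional integral. Instead we construct a nonnegative minimizing sequence
with bounded photon number. By the logarithmic Sobolev inequality its weak limit
is not zero.
\end{abstract}

\section{Introduction}

For $d\ge3$ and an attractive short range potential $V$, the Schr\"odinger operator
\begin{equation}
\hp(m)=-\frac1{2m}\Delta+V
\end{equation}
on $L^2(\RR^d)$ has a ground state if $m$ exceeds a critical mass $\mc$, and has
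none if $m<\mc$. Coupling to the radiation field makes the particle heavier. In
the dipole approximation, at coupling constant $\alpha$, its mass becomes
$\me=m+c\alpha^2$. For $m<\mc$ one therefore expects the Pauli-Fierz Hamiltonian
$H(\alpha)$ to acquire a ground state when $\me$ passes through a value near $\mc$.

Binding at large coupling was established by Hiroshima and Spohn \cite{HS}. For
enhanced binding without the dipole approximation see \cite{HVV,CVV,BV,KM}.
Hiroshima, Spohn and Suzuki \cite[Theorem 4.2]{HSS} located the transition. For the
potential $\kappa^{-2}V(x/\kappa)$ there is no ground state if $\me<\mc$. There is
a unique one if $\me$ exceeds $\mc$ by a fixed amount and $\kappa$ is large, the
bound on $\kappa$ being uniform in $\alpha$. Their proof, reviewed in \cite{HSSS},
starts from the Bogoliubov diagonalization of the quadratic part of $H(\alpha)$
\cite{Ar83,HS}. Absence comes from a Birman-Schwinger argument. Existence relies on
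ground states of a massive approximation and on an overlap estimate, both taken
from \cite{HS}. The standard proof of uniqueness uses functional integration
\cite{Hi00}.

We prove this theorem (Theorem \ref{main} below) by working with the quadratic form
alone. Let $E$ be the bottom of the spectrum of $H(\alpha)$, and $g$ its value for
$V=0$. A shift of the field completes the square and gives
\begin{equation}\label{intro}
\inf\sigma(\hp(\me))\le E-g\le\inf\sigma(\hp(\me))+D\,{\rm Lip}(V),
\end{equation}
with $D$ independent of $\alpha$ and $V$. The operator inequality behind the lower
bound yields the absence of ground states. The upper bound yields $E<g$ for large
$\kappa$. To get from $E<g$ to a ground state we make two observations, in which
$N$ denotes the number operator.
\begin{itemize}
\item[(a)] Discarding soft photons from a trial state shows that
$\inf\sigma(H(\alpha)+\nu N)\le E+C\nu$. Hence some minimizing sequence for
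$H(\alpha)$ has bounded photon number.
\item[(b)] In a suitable Gaussian representation this sequence can be taken
nonnegative. A normalized nonnegative Fock vector $F$ has overlap at least
$e^{-(F,NF)}$ with the vacuum.
\end{itemize}
Because of (b) the photon number only has to be bounded, not small. This is why
the field need not be diagonalized.

Several of the ideas are borrowed. The shift is a variant of the classical
Pauli-Fierz transformation, and Lemma \ref{shift} is found in
\cite[Lemma 2.1]{Hi25}. The binding condition $E<g$ is that of Griesemer, Lieb and
Loss \cite{GLL}, whose existence proof for the full model goes through massive
photons and photon number and derivative bounds. Trial states built from minimizing
sequences of the translation invariant problem appear in \cite{KM}, and ground
states as nonzero weak limits in \cite{AH}. The doubling of Fock space used for (a)
is familiar from \cite{DG,GLL}, and in quantum optics it describes a beam splitter.
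The representation in (b) is the one of \cite{Hi00}. Combining positivity with
hypercontractivity to obtain ground states of massive models is due to Gross
\cite{Gr72}, and \eqref{super} is a super Poincar\'e inequality in the sense of
Wang \cite{Wa}. Lower bounds on the vacuum overlap in massless models have been
derived from path measures in \cite{Sp,HP}. What appears to be new is the
variational proof of (a) and its combination with (b).

Section 2 introduces the model and lists the general results that we quote.
Section 3 contains \eqref{intro} and the no-binding result. Existence, uniqueness
and the main theorem are proven in Section 4, and Section 5 gives examples.

\section{The Pauli-Fierz Hamiltonian}

Let $d\ge3$ and $m>0$. Let $\FF$ be the boson Fock space over
$\hh=\oplus^{d-1}L^2(\RR^d)$, with vacuum $\Omega$, and let
$\HH=L^2(\RR^d)\otimes\FF$. We set $\omega(k)=|k|$, $\hf=d\Gamma(\omega)$,
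$N=d\Gamma(1)$, and
\[
\Phi(f)=\frac1{\sqrt2}\big(a^*(f)+a(f)\big),\qquad \Pi(f)=\Phi(if),\qquad f\in\hh,
\]
where $a(f)$ is the adjoint of $a^*(f)$. With
$\|f\|_\omega^2=\|f\|^2+\|f/\sqrt\omega\|^2$ one has the usual bound
\begin{equation}\label{bound}
\|\Phi(f)F\|\le\sqrt2\,\|f\|_\omega\|(\hf+1)^{1/2}F\|.
\end{equation}
An expression $(F,BF)$ is always meant as a quadratic form.

\begin{assumption}\label{A1}
The cutoff $\vp\ne0$ is real and rotation invariant, and both $\vp/\sqrt\omega$
and $\vp/\omega^2$ belong to $L^2(\RR^d)$.
\end{assumption}

Let $e_1(k),\dots,e_{d-1}(k)$ be real orthonormal vectors perpendicular to $k$. The
vector potential at the origin is
\[
A_\mu=\Phi(f_\mu),\qquad
f_\mu=\big(e_j^\mu\vp/\sqrt\omega\big)_{j=1}^{d-1},\qquad\mu=1,\dots,d.
\]
By Assumption \ref{A1}, $\|f_\mu\|_\omega$ and $\|f_\mu/\omega\|_\omega$ are
finite. Rotation invariance and
$\sum_je_j^\mu e_j^{\lambda}=\delta_{\mu\lambda}-k_\mu k_\lambda/|k|^2$ give
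\begin{equation}\label{c}
(f_\mu,f_\lambda/\omega)=c\,\delta_{\mu\lambda},\qquad
c=\frac{d-1}d\|\vp/\omega\|^2>0.
\end{equation}
We put $\me=m+c\alpha^2$ and $h_0=-\frac12\Delta$.

\begin{assumption}\label{A2}
The potential $V\not\equiv0$ is nonpositive and Lipschitz continuous, with constant
${\rm Lip}(V)$, and $|V|^{1/2}h_0^{-1/2}$ extends to a compact operator.
\end{assumption}

Both assumptions are in force from now on. The potential is then bounded. Indeed,
fix a normalized $u\in C_0^\infty(\RR^d)$ supported in the unit ball. For every $y$,
\[
|V(y)|-{\rm Lip}(V)\le\big\||V|^{1/2}u(\cdot-y)\big\|^2
\le\big\||V|^{1/2}h_0^{-1/2}\big\|^2\|h_0^{1/2}u\|^2 .
\]

Let $p=-i\nabla$, and let $v_\mu$ be the self-adjoint closure of
$p_\mu-\alpha A_\mu$. The Hamiltonian
\begin{equation}
H=H(\alpha)=\frac1{2m}(p-\alpha A)^2+V+\hf,\qquad\alpha\in\RR,
\end{equation}
is the self-adjoint operator associated with the form
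\begin{equation}\label{form}
\EE(\Psi)=\frac1{2m}\sum_\mu\|v_\mu\Psi\|^2+(\Psi,V\Psi)+\|\hf^{1/2}\Psi\|^2
\end{equation}
on $\QQ=D(|p|)\cap D(\hf^{1/2})$. By \eqref{bound},
$\EE(\Psi)+(\|V\|_\infty+1)\|\Psi\|^2$ is equivalent to the square of the Hilbert
norm $\|\Psi\|_\QQ=\|(p^2+\hf+1)^{1/2}\Psi\|$, so $\EE$ is closed. We write
$E=\inf\sigma(H)$. A ground state is a nonzero $\Psi\in\QQ$ with
$\EE(\Psi)=E\|\Psi\|^2$, or equivalently an eigenvector of $H$ with eigenvalue $E$.

\begin{remark}
The hypotheses of \cite[Theorem 4.2]{HSS} imply ours. They require $\vp$ to be
real, rotation invariant and nonzero, with
$\sqrt\omega\vp,\ \vp/\omega^{5/2}\in L^2$. They require $V\le0$, $V\in C^1$,
$\nabla V\in L^\infty$, and compactness of the closure of $h_0^{-1/2}|V|^{1/2}$,
whose adjoint extends $|V|^{1/2}h_0^{-1/2}$. We exclude $V\equiv0$ only to have
$\mc<\infty$. The operator of \cite{HSS} is self-adjoint on
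$D(-\Delta)\cap D(\hf)$ and is a restriction of $H$, so it equals $H$.
\end{remark}

Besides basic Fock space calculus we quote four textbook facts, none of which
involves $H$.
\begin{itemize}
\item[(F1)] {\it Weyl operators} \cite{Ar18}. For real $f,h\in\hh$ one has
$e^{i\Pi(h)}\Phi(f)e^{-i\Pi(h)}=\Phi(f)+(f,h)$. If also $\omega h\in\hh$, then
$e^{-i\Pi(h)}$ maps $D(\hf^{1/2})$ onto itself and, as forms,
\[
e^{i\Pi(h)}\hf e^{-i\Pi(h)}=\hf+\Phi(\omega h)+\tfrac12(h,\omega h).
\]
\item[(F2)] {\it Gaussian representation} \cite[Chapter I]{Si}. One can identify
$\FF$ with $L^2(X,P)$, for a probability space $(X,P)$, so that $\Omega=1$ and the
$\Pi(h)$ with real $h$ are multiplications by Gaussian variables generating the
$\sigma$-algebra. Then $e^{-t\hf}$ and $e^{-tN}$, $t\ge0$, preserve positivity. So
does $e^{i\Phi(f)}$ for real $f$: it replaces each variable $\Pi(h)$ by
$\Pi(h)-(f,h)$ and multiplies by $e^{\Pi(f)-\|f\|^2/2}$.
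\item[(F3)] {\it Beurling-Deny criterion} \cite[Theorem XIII.50]{RS}. For a
self-adjoint $B\ge0$ on an $L^2$-space, $e^{-tB}$ preserves positivity for all
$t>0$ if and only if $F\in D(B^{1/2})$ implies $|F|\in D(B^{1/2})$ and
$\|B^{1/2}|F|\|\le\|B^{1/2}F\|$.
\item[(F4)] {\it Logarithmic Sobolev inequality} \cite{Gr75}. If $F\in D(N^{1/2})$
and $\|F\|=1$, then $\int|F|^2\log|F|\,dP\le\|N^{1/2}F\|^2$.
\end{itemize}
Accordingly we regard $\HH$ as $L^2(\RR^d\times X)$.

\begin{lemma}\label{pos}
If $\Psi\in\QQ$, then $|\Psi|\in\QQ$, $\EE(|\Psi|)\le\EE(\Psi)$ and
$\|N^{1/2}|\Psi|\|\le\|N^{1/2}\Psi\|\le\infty$. Moreover $e^{-tH}$ preserves
positivity.
\end{lemma}
\begin{proof}
By (F2), $e^{isv_\mu}=e^{isp_\mu}e^{-is\alpha A_\mu}$ preserves positivity for all
real $s$. Hence so does its Gaussian average $e^{-tv_\mu^2}$. Apply (F3) to $p^2$,
$v_\mu^2$, $\hf$ and $N$, and then in the opposite direction to $H+\|V\|_\infty$.
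\end{proof}

\section{Variational bounds}

\subsection{The case of Schr\"odinger operators}

As in \cite{HSS}, for $\epsilon\ge0$ we define $m_\epsilon$ by
\begin{equation}\label{meps}
\frac1{m_\epsilon}=\big\||V|^{1/2}(h_0+\epsilon)^{-1/2}\big\|^2
=\sup_{u\in H^1(\RR^d),\ \|u\|=1}\frac{(u,|V|u)}{(u,h_0u)+\epsilon},
\end{equation}
and we set $\mc=m_0$.

\begin{lemma}\label{schr}
\begin{itemize}
\item[(1)] $|V|\le h_0/\mc$.
\item[(2)] If $\epsilon>0$ and $m'\ge m_\epsilon$, then
$\inf\sigma(\hp(m'))\le-\epsilon/m_\epsilon$.
\item[(3)] $m_\epsilon>\mc$ for $\epsilon>0$, and $m_\epsilon\downarrow\mc$ as
$\epsilon\downarrow0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) is \eqref{meps} at $\epsilon=0$. Given $\delta>0$, there is a normalized $u$
with $(u,h_0u)+\epsilon\le(m_\epsilon+\delta)(u,|V|u)$. Then
$(u,\hp(m')u)\le(u,\hp(m_\epsilon)u)\le(\delta\|V\|_\infty-\epsilon)/m_\epsilon$,
which gives (2). Since $\hp(\mc)\ge0$ by (1), (2) forces $\mc<m_\epsilon$. The
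limit follows by interchanging the suprema over $u$ and $\epsilon$ in \eqref{meps}.
\end{proof}

\subsection{The case of the Pauli-Fierz model}

On $\FF$ we consider the form
\[
L=\frac{\alpha^2}{2m}A^2+\hf
\]
with domain $D(\hf^{1/2})$, and we set $g=\inf\sigma(L)$. All we need to know about
$g$ is the bound given by the vacuum,
\begin{equation}\label{g}
g\le(\Omega,L\Omega)=b_1\alpha^2,\qquad b_1=\frac1{4m}\sum_\mu\|f_\mu\|^2.
\end{equation}
Let $\phi_\mu=\Pi(f_\mu/\omega)$ and $T=\exp(-i\frac\alpha\me p\cdot\phi)$. The
$\phi_\mu$ are functions on $X$, so $T$ is the change of variables
\begin{equation}\label{T}
(T\Psi)(x,\xi)=\Psi\Big(x-\frac\alpha\me\phi(\xi),\,\xi\Big),
\qquad(x,\xi)\in\RR^d\times X.
\end{equation}

\begin{lemma}\label{shift}
$T$ maps $\QQ$ onto itself, commutes with $p$, and as forms on $\QQ$
\begin{equation}
T^{-1}(H-V)T=\frac{p^2}{2\me}+L.
\end{equation}
\end{lemma}
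\begin{proof}
At fixed momentum $p\in\RR^d$, $T$ acts as $e^{-i\Pi(h)}$ with
$h=\frac\alpha\me\sum_\mu p_\mu f_\mu/\omega$. By (F1) and \eqref{c},
\[
T^{-1}(p-\alpha A)T=\frac m\me p-\alpha A,\qquad
T^{-1}\hf T=\hf+\frac\alpha\me\,p\cdot A+\frac{c\alpha^2}{2\me^2}\,p^2.
\]
The second identity and \eqref{bound} show that $T\QQ\subset\QQ$, and
$T^{-1}\QQ\subset\QQ$ follows on replacing $h$ by $-h$. Square the first identity,
divide by $2m$ and add the second. The terms $p\cdot A$ cancel, and the coefficient
of $p^2$ is $(m+c\alpha^2)/(2\me^2)=1/(2\me)$.
\end{proof}

\begin{proposition}\label{bounds}
There is a constant $D$, depending only on $d$, $m$ and $\vp$, such that for all
$\alpha\in\RR$
\begin{itemize}
\item[(1)] $H\ge g+\hp(\me)$,
\item[(2)] $E\le g$,
\item[(3)] $E\le g+\inf\sigma(\hp(\me))+D\,{\rm Lip}(V)$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $L\ge g$ and $T$ commutes with $p$, Lemma \ref{shift} gives (1). For
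normalized $u\in H^1(\RR^d)$ and $F\in D(\hf^{1/2})$, Lemma \ref{shift} and
\eqref{T} give
\[
E\le\EE(T(u\otimes F))=\frac{\|\nabla u\|^2}{2\me}+(F,LF)
+\iint V\Big(x+\frac\alpha\me\phi\Big)|u(x)|^2|F|^2\,dx\,dP.
\]
The last term is nonpositive and $\|\nabla u\|$ can be arbitrarily small, whence
(2). Next set $b_2=2\sum_\mu\|f_\mu/\omega\|_\omega^2$. By \eqref{bound} and
$\hf\le L$ we have $\sum_\mu\|\phi_\mu F\|^2\le b_2(1+(F,LF))$. By the Lipschitz
bound and the Schwarz inequality, the last term is therefore at most
\[
(u,Vu)+{\rm Lip}(V)\frac{|\alpha|}\me\sqrt{b_2(1+(F,LF))}.
\]
Let $(F,LF)\to g$, minimize over $u$ and use \eqref{g}. This proves (3) with
\begin{equation}\label{D}
D=\sup_{\alpha\in\RR}\frac{|\alpha|\sqrt{b_2(1+b_1\alpha^2)}}{m+c\alpha^2}<\infty.
\qedhere
\end{equation}
\end{proof}

\begin{theorem}\label{absence}
If $\me<\mc$, then $H$ has no ground state.
\end{theorem}
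\begin{proof}
Let $\EE(\Psi)=E\|\Psi\|^2$. By (1), (2) of Proposition \ref{bounds} and
(1) of Lemma \ref{schr},
\[
0\ge(E-g)\|\Psi\|^2\ge\Big(\frac1\me-\frac1\mc\Big)(\Psi,h_0\Psi).
\]
Thus $p\Psi=0$, and so $\Psi=0$.
\end{proof}

\section{Absence and existence of a ground state}

Until we come to the main theorem, $\alpha$ and $V$ are fixed and constants may
depend on them. We first show that a small photon mass $\nu$ costs an energy of
order $\nu$.

\begin{lemma}\label{mass}
There is a constant $C$ such that for every $0<\nu\le1$ some normalized
$\Psi_\nu\in\QQ\cap D(N^{1/2})$ satisfies
\begin{equation}\label{lip}
\EE(\Psi_\nu)+\nu\|N^{1/2}\Psi_\nu\|^2\le E+C\nu.
\end{equation}
\end{lemma}
\begin{proof}
Choose a normalized $\Psi\in\QQ$ with $\EE(\Psi)\le E+\nu$. Then $\|\Psi\|_\QQ$ is
bounded uniformly in $\nu$. We move its soft photons to a second copy of $\FF$. Put
\[
\tau=\sqrt{\frac\omega{\omega+\nu}},\qquad\rho=\sqrt{\frac\nu{\omega+\nu}},\qquad
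R=\begin{pmatrix}\tau&-\rho\\ \rho&\tau\end{pmatrix}.
\]
Since $R$ is unitary on $\hh\oplus\hh$, its second quantization $\Gamma(R)$ is
unitary on the Fock space over $\hh\oplus\hh$, which is $\FF\otimes\FF$. Define
\[
\tilde\Psi=\Gamma(R)(\Psi\otimes\Omega)\in\HH\otimes\FF.
\]
The operators on $\HH$ act on $\tilde\Psi$ through the first factor. The particle
is unaffected, so $\tilde\Psi\in D(|p|)$ and
$(\tilde\Psi,V\tilde\Psi)=(\Psi,V\Psi)$. On each photon of $\Psi$ the map acts by
$h\mapsto(\tau h,\rho h)$, and $\tau^2(\omega+\nu)=\omega$. Hence
\begin{equation}\label{field}
\|(\hf+\nu N)^{1/2}\tilde\Psi\|^2=\|\hf^{1/2}\Psi\|^2.
\end{equation}
Furthermore
$\Gamma(R)^{-1}(A_\mu\otimes1)\Gamma(R)
=\Phi(\tau f_\mu)\otimes1-1\otimes\Phi(\rho f_\mu)$.
The vector $\Phi(\rho f_\mu)\Omega$ is orthogonal to $\Omega$, and therefore
\[
\|v_\mu\tilde\Psi\|^2=\big\|v_\mu\Psi+\alpha\Phi((1-\tau)f_\mu)\Psi\big\|^2
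+\frac{\alpha^2}2\|\rho f_\mu\|^2.
\]
From $0\le1-\tau\le\rho^2\le\nu/\omega$ we get
$\|(1-\tau)f_\mu\|_\omega\le\nu\|f_\mu/\omega\|_\omega$ and
$\|\rho f_\mu\|^2\le c\nu$. By \eqref{bound} it follows that
\begin{equation}\label{kin}
\|v_\mu\tilde\Psi\|^2\le\|v_\mu\Psi\|^2+C'\nu,
\end{equation}
with $C'$ independent of $\nu$. Now expand $\tilde\Psi=\sum_l\Psi^l\otimes F_l$ in
an orthonormal basis $\{F_l\}$ of the second copy. Each $\Psi^l$ lies in
$\QQ\cap D(N^{1/2})$, and $\sum_l\|\Psi^l\|^2=1$. By \eqref{field} and \eqref{kin},
\[
\sum_l\Big(\EE(\Psi^l)+\nu\|N^{1/2}\Psi^l\|^2\Big)
\le\EE(\Psi)+\frac{dC'}{2m}\nu\le E+C\nu,
\]
where $C=1+dC'/(2m)$. So at least one nonzero $\Psi^l$ satisfies \eqref{lip} after
normalization.
\end{proof}

\begin{lemma}\label{overlap}
If $0\le F\in D(N^{1/2})\subset\FF$, then for every $t>0$
\begin{equation}\label{super}
\|F\|^2\le t^{-1}\|N^{1/2}F\|^2+e^{2t}(\Omega,F)^2.
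\end{equation}
\end{lemma}
\begin{proof}
We may take $\|F\|=1$. Jensen's inequality for the probability measure $F^2dP$,
followed by (F4), gives
\[
(\Omega,F)=\int_{\{F>0\}}e^{-\log F}F^2\,dP
\ge\exp\Big(-\int F^2\log F\,dP\Big)\ge e^{-\|N^{1/2}F\|^2}.
\]
If $\|N^{1/2}F\|^2\le t$, the second term on the right of \eqref{super} is thus at
least $1$. Otherwise the first one is.
\end{proof}

\begin{proposition}\label{exist}
If $E<g$, then $H$ has a ground state.
\end{proposition}
\begin{proof}
Let $\Psi_n=|\Psi_{1/n}|$, with $\Psi_\nu$ as in Lemma \ref{mass}. By Lemma
\ref{pos} these vectors still satisfy \eqref{lip}. As $\EE(\Psi_n)\ge E$, we find
\[
\Psi_n\ge0,\qquad\|\Psi_n\|=1,\qquad\EE(\Psi_n)\to E,\qquad
\|N^{1/2}\Psi_n\|^2\le C.
\]
Pass to a subsequence converging weakly in $\QQ$ to some $\Psi$. The nonnegative
form $\EE-E\|\cdot\|^2$ is weakly lower semicontinuous on $\QQ$, so
$\EE(\Psi)=E\|\Psi\|^2$. It remains to exclude $\Psi=0$.

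Suppose that $\Psi=0$. The vacuum components $u_n(x)=(\Omega,\Psi_n(x,\cdot))$ then
tend weakly to zero in $H^1(\RR^d)$. Since $|V|^{1/2}h_0^{-1/2}$ is compact,
$(u_n,|V|u_n)\to0$. Apply \eqref{super} to $\Psi_n(x,\cdot)$, multiply by $|V(x)|$
and integrate over $x$. Together with $H\ge g-|V|$, which holds by (1) of
Proposition \ref{bounds}, this yields
\[
g-\EE(\Psi_n)\le(\Psi_n,|V|\Psi_n)\le\frac{C\|V\|_\infty}t+e^{2t}(u_n,|V|u_n).
\]
Letting $n\to\infty$ and then $t\to\infty$ we obtain $g\le E$, a contradiction.
\end{proof}

Uniqueness is a Perron-Frobenius argument. The irreducibility that it requires can
be read off from the form.

\begin{proposition}\label{unique}
Up to a constant factor, $H$ has at most one ground state.
\end{proposition}
\begin{proof}
We first claim: if the indicator function $1_S$ of a measurable set
$S\subset\RR^d\times X$ commutes with $H$, then $S$ or its complement is a null set.
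The unitary multiplication operator $U=2\cdot1_S-1$ leaves $\QQ$ and $\EE$
invariant, and it commutes with $V$ and with $e^{isx_\mu}$. Since
\[
\EE(e^{isx_\mu}\Psi)=\EE(\Psi)+\frac sm(\Psi,v_\mu\Psi)+\frac{s^2}{2m}\|\Psi\|^2,
\]
it also leaves $(\Psi,v_\mu\Psi)$ invariant. By polarization,
$v_\mu U\Psi=Uv_\mu\Psi$ for $\Psi\in\QQ$. So $U$ preserves the first two terms of
\eqref{form}, and hence the third: $\|\hf^{1/2}U\Psi\|=\|\hf^{1/2}\Psi\|$. Take
$\Psi=e^{-x^2}\otimes\Omega$. Because $\ker\hf=\mathbb C\Omega$, the function $U$
depends on $x$ only. Because $U\Psi\in\QQ$, it lies in $H^1_{\rm loc}(\RR^d)$.
Differentiating $U^2=1$ gives $\nabla U=0$, and the claim follows.

By Lemma \ref{pos}, $e^{-tH}$ preserves real functions, so $\ker(H-E)$ is spanned
by real vectors. Let $\Psi$ be a real ground state. By the same lemma $|\Psi|$ is a
ground state, and thus $\Psi_+=(|\Psi|+\Psi)/2\in\ker(H-E)$. Let $S=\{\Psi>0\}$.
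The functions $G$ with $|G|\le n\Psi_+$ for some $n$ are dense in $L^2(S)$, and
they satisfy $|e^{-tH}G|\le ne^{-tE}\Psi_+$. Hence the self-adjoint operators
$e^{-tH}$ leave $L^2(S)$ invariant, that is, $1_S$ commutes with $H$. The claim,
applied to $\Psi$ and to $-\Psi$, shows that $\Psi>0$ a.e.\ or $\Psi<0$ a.e. Two
such functions cannot be orthogonal.
\end{proof}

We now turn to the scaled potential $V_\kappa(x)=\kappa^{-2}V(x/\kappa)$,
$\kappa>0$, and the Hamiltonian
\begin{equation}
H_\kappa=\frac1{2m}(p-\alpha A)^2+V_\kappa+\hf.
\end{equation}
Let $m_\epsilon$ and $\mc=m_0$ be the masses \eqref{meps} of the unscaled potential.
For $m<\mc$ set
\begin{equation}
\alpha_\epsilon=\Big(\frac{d-1}d\|\vp/\omega\|^2\Big)^{-1/2}\sqrt{m_\epsilon-m},
\qquad\epsilon\ge0.
\end{equation}

\begin{theorem}\label{main}
Suppose Assumptions \ref{A1} and \ref{A2}, and let $0<m<\mc$.
\begin{itemize}
\item[(1)] Let $\epsilon>0$ and
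$\kappa_\epsilon=D\,{\rm Lip}(V)\,m_\epsilon/\epsilon$, with $D$ given by
\eqref{D}. If $\kappa>\kappa_\epsilon$ and $|\alpha|>\alpha_\epsilon$, then
$H_\kappa$ has a unique ground state.
\item[(2)] If $\kappa>0$ and $|\alpha|<\alpha_0$, then $H_\kappa$ has no ground
state.
\end{itemize}
\end{theorem}
\begin{proof}
A unitary dilation of $L^2(\RR^d)$ takes the pair $(h_0,V_\kappa)$ to
$(\kappa^{-2}h_0,\kappa^{-2}V)$. Hence $V_\kappa$ satisfies Assumption \ref{A2} and
has the same critical mass as $V$. Since $|\alpha|<\alpha_0$ means $\me<\mc$, (2)
follows from Theorem \ref{absence}.

If $|\alpha|>\alpha_\epsilon$, then $\me>m_\epsilon$. By the dilation and (2) of
Lemma \ref{schr}, $\inf\sigma(h_0/\me+V_\kappa)\le-\epsilon/(m_\epsilon\kappa^2)$.
Moreover ${\rm Lip}(V_\kappa)=\kappa^{-3}{\rm Lip}(V)$. So (3) of Proposition
\ref{bounds} gives
\[
\inf\sigma(H_\kappa)-g\le-\frac\epsilon{m_\epsilon\kappa^2}
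+\frac{D\,{\rm Lip}(V)}{\kappa^3}<0\qquad\mbox{for }\kappa>\kappa_\epsilon.
\]
Now (1) follows from Propositions \ref{exist} and \ref{unique}.
\end{proof}

We also recover \cite[Corollary 4.3]{HSS}.

\begin{corollary}
For each $\delta>0$ one can find a potential and numbers
$0<\alpha_-<\alpha_+<\alpha_-+\delta$ such that $H(\alpha)$ has no ground state for
$|\alpha|<\alpha_-$ and a unique one for $|\alpha|>\alpha_+$.
\end{corollary}
\begin{proof}
Take $V$ as in Example \ref{ex}, multiplied by a small constant so that $m<\mc$. By
(3) of Lemma \ref{schr}, $0<\alpha_\epsilon-\alpha_0<\delta$ for small $\epsilon>0$.
Apply Theorem \ref{main} with $\kappa>\kappa_\epsilon$, $\alpha_-=\alpha_0$ and
$\alpha_+=\alpha_\epsilon$.
\end{proof}

\section{Examples of potentials and cutoffs}

\begin{example}\label{ex}
Every nonzero, nonpositive Lipschitz function $V\in L^{d/2}(\RR^d)$ satisfies
Assumption \ref{A2}. By the Sobolev inequality, $h_0^{-1/2}$ is bounded from $L^2$
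to $L^{2d/(d-2)}$, so $\|wh_0^{-1/2}\|\le{\rm const}\,\|w\|_d$. For
$w\in C_0^\infty(\RR^d)$ the operator $wh_0^{-1/2}$ is compact by Rellich's theorem.
It remains to approximate $|V|^{1/2}$ in $L^d$ by such $w$.
\end{example}

\begin{example}
The diagonalization used in \cite{HSS} requires that $\vp$ have no zeros away from
the origin and satisfy a H\"older condition. Assumption \ref{A1} asks for neither.
In particular Theorem \ref{main} holds for the sharp cutoff
$\vp=1_{\{\lambda\le|k|\le\Lambda\}}$ with $0<\lambda<\Lambda$, and for $d\ge5$ also
with $\lambda=0$.
\end{example}

{\small
\begin{thebibliography}{99}
\bibitem{Ar83} A. Arai, Rigorous theory of spectra and radiation for a model in
quantum electrodynamics, {\it J. Math. Phys.} {\bf 24} (1983), 1896--1910.
\bibitem{Ar18} A. Arai, {\it Analysis on Fock Spaces and Mathematical Theory of
Quantum Fields}, World Scientific, 2018.
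\bibitem{AH} A. Arai and M. Hirokawa, On the existence and uniqueness of ground
states of a generalized spin-boson model, {\it J. Funct. Anal.} {\bf 151} (1997),
455--503.
\bibitem{BV} R. D. Benguria and S. A. Vugalter, Binding threshold for the
Pauli-Fierz operator, arXiv:math-ph/0409036.
\bibitem{CVV} T. Chen, V. Vougalter and S. A. Vugalter, The increase of binding
energy and enhanced binding in non-relativistic QED, arXiv:math-ph/0209062.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, Asymptotic completeness in quantum
field theory. Massive Pauli-Fierz Hamiltonians, {\it Rev. Math. Phys.} {\bf 11}
(1999), 383--450.
\bibitem{GLL} M. Griesemer, E. H. Lieb and M. Loss, Ground states in
non-relativistic quantum electrodynamics, {\it Invent. Math.} {\bf 145} (2001),
557--595.
\bibitem{Gr72} L. Gross, Existence and uniqueness of physical ground states,
{\it J. Funct. Anal.} {\bf 10} (1972), 52--109.
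\bibitem{Gr75} L. Gross, Logarithmic Sobolev inequalities, {\it Amer. J. Math.}
{\bf 97} (1975), 1061--1083.
\bibitem{HVV} C. Hainzl, V. Vougalter and S. A. Vugalter, Enhanced binding in
non-relativistic QED, {\it Commun. Math. Phys.} {\bf 233} (2003), 13--26.
\bibitem{HP} B. Hinrichs and S. Polzer, Wiener-type theorems for the Laplace
transform. With applications to ground state problems, arXiv:2511.02867.
\bibitem{Hi00} F. Hiroshima, Ground states of a model in nonrelativistic quantum
electrodynamics II, {\it J. Math. Phys.} {\bf 41} (2000), 661--674.
\bibitem{Hi25} F. Hiroshima, The weak coupling limit of the Pauli-Fierz model,
arXiv:2505.07253.
\bibitem{HSSS} F. Hiroshima, I. Sasaki, H. Spohn and A. Suzuki, Enhanced binding in
quantum field theory, arXiv:1203.1136.
\bibitem{HS} F. Hiroshima and H. Spohn, Enhanced binding through coupling to a
quantum field, {\it Ann. Henri Poincar\'e} {\bf 2} (2001), 1159--1187.
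\bibitem{HSS} F. Hiroshima, H. Spohn and A. Suzuki, The no-binding regime of the
Pauli-Fierz model, {\it J. Math. Phys.} {\bf 52} (2011), 062104; arXiv:1104.0990.
\bibitem{KM} M. K\"onenberg and O. Matte, On enhanced binding and related effects
in the non- and semi-relativistic Pauli-Fierz models, arXiv:1207.5638.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV},
Academic Press, 1978.
\bibitem{Si} B. Simon, {\it The $P(\phi)_2$ Euclidean (Quantum) Field Theory},
Princeton University Press, 1974.
\bibitem{Sp} H. Spohn, Ground state of a quantum particle coupled to a scalar Bose
field, {\it Lett. Math. Phys.} {\bf 44} (1998), 9--16.
\bibitem{Wa} F.-Y. Wang, Functional inequalities for empty essential spectrum,
{\it J. Funct. Anal.} {\bf 170} (2000), 219--245.
\end{thebibliography}
}

\end{document}
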